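# The lifetime of the effective normal modes in the Fermi–Pasta–Ulam–Tsingou model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for how long the Fourier modes of the quartic Fermi–Pasta–Ulam–Tsingou chain oscillate harmonically with the renormalized frequencies of mean-field theory. The dynamics is Hamiltonian, the initial data are Gibbs distributed, and the thermodynamic limit is taken at fixed temperature. Let $g$ be the product of the quartic coupling and the temperature. We prove that the mean square distance between a mode and its effective harmonic motion, in units of the temperature, is at most $Cg^2t\log(2+t)$, for all modes, temperatures and times. For a mode of bare frequency $\omega\in(0,2)$, this distance is asymptotic to $\frac{9}{2\pi}\omega g^2t\log t$ whenever $t$ is large and $g^2t\log t$ is small. At low temperature the effective modes are therefore accurate precisely on times $t\ll 1/(g^2\log(1/g))$, one logarithm below the kinetic time $g^{-2}$. The energies of packets of modes are adiabatic invariants over the same range.

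## 1. Introduction

A chain of anharmonic oscillators in thermal equilibrium is chaotic, and yet its Fourier modes look much like independent harmonic oscillators with shifted frequencies. For the Fermi–Pasta–Ulam–Tsingou (FPUT) chain with quartic interaction, this was observed numerically by Alabiso, Casartelli and Marenzoni [2]. It was later described by projection methods [3] and by wave turbulence [4]. Does this picture follow from the equations of motion, and for how long?

Ponno, Gradenigo, Baldovin and Vulpiani [1] recently gave it a statistical basis. They introduced a mean-field Hamiltonian $\mathcal H$ with renormalized frequencies and proved that $(H-\mathcal H)/N\to0$ under the Gibbs measure. They concluded that the true dynamics is equivalent to that of the effective modes at all energies. Their theorem, however, compares the values of two functions and not their flows. Replacing the quartic energy by its Gibbs average also changes $H$ by only $O(\sqrt N)$, and it gives the unrenormalized frequencies. A dynamical argument is needed.

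The known dynamical theorems stop a power of $g$ short of the kinetic time $g^{-2}$. In the thermodynamic limit, Maiocchi, Bambusi and Carati [5] proved that energies of packets of modes are adiabatic invariants for $t\ll g^{-1}$. Grava, Maspero, Mazzuca and Ponno [6] reached essentially the same scale with the Toda integrals; see the survey [7]. Vassilev and Wu [8] justified the kinetic equation for random-phase data and $g=N^{-\gamma}$, $0<\gamma<1$, up to times $N^{-\epsilon}\min(N,g^{-4/3})$. They recall that the diagrammatic estimates meet an obstruction beyond that exponent in one dimension. Lukkarinen and Spohn [9] reached the kinetic time for equilibrium correlations of the lattice nonlinear Schrödinger equation, in dimension at least four.

We work with the model, boundary conditions and measure of [1], and obtain the following results.

- Every mode of the true dynamics, including its phase, follows the effective harmonic motion for $t\ll1/(g^2\log(1/g))$. Energies of packets with any continuous profile are conserved over the same times.
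- This time scale is optimal for the modes, and we compute the leading term of the error with its constant.
- At a fixed positive temperature the error does not vanish as $N\to\infty$, so the equivalence proposed in [1] is never exact.

Unlike [5, 6] we do not allow a cubic term, and unlike [8] we consider only equilibrium data.

Section 2 states and discusses the results, Section 3 compares them with the Langevin description, and Section 4 concludes. The proofs are in the Appendices.

## 2. Model, main results and discussion

### 2.1 The quartic chain and its effective modes

Let $q_0=q_N=p_0=p_N=0$, $r_n=q_{n+1}-q_n$, and

$$H=\sum_{n=1}^{N-1}\frac{p_n^2}{2}+\sum_{n=0}^{N-1}\phi(r_n),\qquad \phi(r)=\frac{r^2}{2}+g\frac{r^4}{4}.\tag{1}$$

The initial data have the canonical law $\mu\propto e^{-\beta H}$, with averages $\langle\cdot\rangle$. Rescaling $q$ and $p$ by $\beta^{-1/2}$ leaves time unchanged and replaces $(\beta,g)$ by $(1,g/\beta)$. We therefore set $\beta=1$, so that small $g$ means low specific energy.

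Let $m_j$ be the moments of the single-spring law, proportional to $e^{-\phi(r)}dr$. Integration by parts gives $m_2+gm_4=1$, $m_4\le3m_2$ and $m_6\le15$. The renormalized frequencies of [1, 3] are

$$\Omega_k=c\,\omega_k,\qquad \omega_k=2\sin\frac{\kappa_k}{2},\qquad \kappa_k=\frac{\pi k}{N},\qquad c^2=1+g\frac{m_4}{m_2}=\frac1{m_2},\tag{2}$$

for $1\le k\le N-1$. If $Q_k,P_k$ are the orthonormal sine transforms of $q,p$, the amplitude of the $k$-th effective mode is

$$z_k=\frac{\Omega_kQ_k+iP_k}{\sqrt2}=\frac1{\sqrt N}\sum_{n=0}^{N-1}\Big[c\,r_n\cos\kappa_k(n+\tfrac12)+ip_n\sin\kappa_kn\Big].\tag{3}$$

Its energy $\mathcal E_k=|z_k|^2$ has mean tending to $1$, uniformly in $k$. The effective equation $\ddot Q_k=-\Omega_k^2Q_k$ rotates $z_k$ with frequency $\Omega_k$. We measure its error by

$$D_k(t)=\big\langle|z_k(t)-e^{-i\Omega_kt}z_k(0)|^2\big\rangle,\tag{4}$$

where $z_k(t)$ evolves with the true Hamiltonian (1).

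### 2.2 Main results: dynamics

Throughout, $C$ denotes absolute constants.

**Theorem 1.** *For all $g>0$ and $t\ge0$,*

$$\limsup_{N\to\infty}\ \max_k D_k(t)\le C g^2t\log(2+t).\tag{5}$$

*Moreover, let $\nu\not\equiv0$ be a continuous real function on $[0,\pi]$, and let $\mathcal E_\nu=\sum_k\nu(\kappa_k)\mathcal E_k$. For $t\ge1$,*

$$\limsup_{N\to\infty}\frac{\langle|\mathcal E_\nu(t)-\mathcal E_\nu(0)|^2\rangle}{\operatorname{Var}\mathcal E_\nu}\le Cg^2t\log(2+t).\tag{6}$$

In the next two statements $k=k(N)$ satisfies $\kappa_k\to\kappa\in(0,\pi)$, and $\omega=2\sin(\kappa/2)$.

**Theorem 2.** *As $t\to\infty$ and $g^2t\log t\to0$,*

$$\limsup_{N\to\infty}\left|\frac{D_k(t)}{g^2t\log t}-\frac{9\omega}{2\pi}\right|\longrightarrow0.\tag{7}$$

The last statement is an elementary sum rule, of the kind used in the projection method [3].

**Proposition 3.** *For every $g>0$, put $d=\frac12\omega^2g^2(m_6-m_4^2/m_2)>0$. There is $C_g<\infty$ such that*

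$$dt^2-C_gt^4\le\liminf_{N\to\infty}D_k(t)\le\limsup_{N\to\infty}D_k(t)\le dt^2.\tag{8}$$

### 2.3 Consequences

The two theorems determine the lifetime of an effective mode. For $k$ as in Theorem 2 and any positive function $t(g)$,

$$\lim_{g\to0}\ \sup_{s\le t(g)}\ \limsup_{N\to\infty}D_k(s)=0\quad\Longleftrightarrow\quad t(g)\,g^2\log(1/g)\to0.\tag{9}$$

Sufficiency follows from (5). For necessity, apply (7) at $s=a/(g^2\log(1/g))$ with $a>0$ small and fixed.

The bound (5) also controls whole trajectories. Let $(\bar r,\bar p)$ be the effective harmonic motion with the same initial data. Parseval's identity gives

$$\frac1{2N}\sum_n\big\langle(p_n-\bar p_n)^2+c^2(r_n-\bar r_n)^2\big\rangle=\frac1N\sum_kD_k(t).$$

Likewise $\langle|\mathcal E_k(t)-\mathcal E_k(0)|\rangle\le2(D_k\langle\mathcal E_k\rangle)^{1/2}$ for each mode. The renormalization is essential: since $\Omega_k-\omega_k\simeq\frac32g\omega_k$, the bare frequencies already fail at $t\sim g^{-1}$.

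For $g\gtrsim1$, the bound (5) is informative only at short times. Proposition 3 shows that the error is then nonzero even in the thermodynamic limit.

### 2.4 Heuristic origin of the time scale, and method

The following argument explains (7) and is not used in the proofs. A wave of number $\kappa$ travels with velocity $v_\kappa=\cos(\kappa/2)$. Its frequency is shifted by $\frac32g\omega$ times the local fluctuation of the energy density. The fluctuations carried by waves of a nearby number $q$ pass it at speed $|v_q-v_\kappa|\simeq\omega|q-\kappa|/4$. The accumulated phase thus has variance

$$\Big(\frac32g\omega\Big)^2t\int_{|q-\kappa|>t^{-1/2}}\frac{dq}{2\pi|v_q-v_\kappa|}\simeq\frac{9\omega}{2\pi}g^2t\log t.$$

The logarithm comes from the trivial four-wave resonances. They exchange no energy and do not contribute to the phonon Boltzmann equation [15].

The proof first changes variables spring by spring, so that the equilibrium measure becomes Gaussian. It then constructs, to all orders, an approximate eigenfunction of the Liouville operator close to $z_k$. The small denominators are regularized by an amount that grows with the polynomial degree, and each order is estimated as an operator. Invariance of $\mu$ turns the approximate eigenfunction into a bound on the dynamics.

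Several ingredients have precedents. The use of correctors measured in $L^2(\mu)$ comes from [10, 5]. Resolvent estimates graded by degree, with weights in the degree, are familiar from stochastic dynamics [11, 12]. Our resonance weights are of Bourgain's type [13], and the treatment of disjoint triples in Appendix B follows an idea of Iorio and O'Carroll [14].

## 3. Comparison with the stochastic description

Following [3], the authors of [1] model each mode by a Langevin oscillator whose damping, at small $g$, is proportional to $g^{4/3}\omega_k^{5/3}$. A similar law has been fitted to simulations of long waves [16].

Such a law cannot persist as $g\to0$ at fixed $\kappa$. It would make $D_k$ of order one at $t\sim g^{-4/3}$, whereas (5) gives $D_k=O(g^{2/3}\log(1/g))$ there. A weakly damped Langevin oscillator with damping $\eta$ has $D_k\simeq\eta t$ for $1\ll t\ll1/\eta$. To match (7) at times $t=g^{-2+o(1)}$, one must take

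$$\eta\simeq\frac9\pi\,\omega\,g^2\log(1/g).$$

This does not contradict the numerical fits at moderate $g$, or the limit $\kappa\to0$ at fixed $g$.

## 4. Conclusions

At low temperature, the effective normal modes approximate the Hamiltonian dynamics of the quartic chain exactly on the time scales (9). Their error grows according to (7), and at fixed temperature it survives the thermodynamic limit.

We have not proved that correlations decay exponentially once $g^2t\log t$ is of order one. Nor do we know whether (6) remains true without the logarithm for smooth profiles, as kinetic theory suggests.

## Appendix A. The Liouville operator in Gaussian variables

The flow preserves $\mu$. Hence the Liouville operator $Lf=\dot f$ generates a unitary group on $L^2(\mu)$, whose norm we denote by $\|\cdot\|_\mu$.

### A.1 The fixed ends

Let $\mathbb P$ be the product law of the infinite chain, with spring density proportional to $e^{-\phi}$ and standard Gaussian momenta. Let $\tau$ be the shift by one particle. A *local function* is a centred element of $L^2(\mathbb P)$ depending on finitely many variables. For such $f$ put

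$$\|f\|_\kappa^2=\sum_{x\in\mathbb Z}e^{i\kappa x}\,\mathbb E[\bar f\,\tau^xf],\qquad X_\kappa f=\frac1{\sqrt N}\sum_{x=R}^{N-R}e^{i\kappa x}\tau^xf.\tag{A1}$$

Here $R$ is fixed and large enough for the functions involved to avoid the ends. Then $LX_\kappa f=X_\kappa Lf$ for smooth $f$, and $\mathbb E|X_\kappa f|^2\to\|f\|_\kappa^2$. Let $\mathcal F_\kappa$ be the Hilbert space obtained by completion in $\|\cdot\|_\kappa$, modulo null vectors.

**Lemma 1.** *Let $\kappa_N\to\kappa$, and let $f,f'$ be local. Then $\limsup_N\|X_{\kappa_N}f\|_\mu\le2\|f\|_\kappa$. If $0<\kappa<\pi$, then*

$$\|X_{\kappa_N}f+X_{-\kappa_N}f'\|_\mu^2\to\|f\|_\kappa^2+\|f'\|_{-\kappa}^2.$$

*Proof.* The measure $\mu$ is $\mathbb P$ conditioned on $\sum_{n=0}^{N-1}r_n=0$. Let $\rho_n$ be the density of a sum of $n$ independent springs. After $n$ springs are integrated out, the others have density $\rho_n(-\sum r)/\rho_N(0)$ with respect to $\mathbb P$.

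By the local limit theorem [17], $\sqrt n\rho_n(\sqrt n\,\cdot)$ converges uniformly to a centred Gaussian density. So, for large $N$, the ratio is at most $2$ when $n\ge N/3$. It tends pointwise to $1$ when $N-n$ is fixed.

Split the sum defining $X_{\kappa_N}f$ into two halves. Each depends on fewer than $2N/3$ springs, and its squared $L^2(\mathbb P)$ norm tends to $\|f\|_\kappa^2/2$. This proves the first claim.

For the second, expand the square. By exchangeability, each correlation depends only on $x-x'$. It equals a constant when the supports are disjoint, and it converges to its value under $\mathbb P$. Subtracting these constants changes the result by $o(1)$, since $\sum_xe^{\pm i\kappa_Nx}=O(1)$. The remaining cross terms between $f$ and $f'$ carry a factor $N^{-1}\sum_xe^{\pm2i\kappa_Nx}\to0$. ∎

### A.2 Gaussian variables

Let $r=T(y)$ be the odd increasing map that sends the standard Gaussian law to the spring law, and put $A=1/T'$. Differentiating the relation $A(y)e^{-y^2/2}\propto e^{-\phi(T(y))}$ gives

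$$\phi'(T)=yA-A',\qquad A(y)=e^{y^2/2}\int_y^\infty\phi'(T(s))e^{-s^2/2}ds.\tag{A2}$$

**Lemma 2.** *There is a polynomial $P$ such that, for $g\le1$, $|cT(y)-y|\le gP(y)$ and*

$$A/c=1+\tfrac34g(y^2-1)+g^2B(y),\qquad |B|+|B'|\le P.$$

*Proof.* By parity we may take $y\ge0$. Differentiating the equality of the tail probabilities in $g$ gives $\partial_gT=V_g(T)$, where

$$V_g(r)=-\frac14\int_0^\infty\big[(r+s)^4-m_4\big]e^{\phi(r)-\phi(r+s)}ds.$$

The function $\int_r^\infty(s^4-m_4)e^{-\phi(s)}ds$ vanishes at $0$ and at $\infty$, and it first increases and then decreases. Thus $V_g\le0$ and $0\le T\le y$.

Since $\phi(r+s)-\phi(r)\ge s^2/2$, both $V_g$ and its first derivatives in $(g,r)$ are polynomially bounded, uniformly in $g\in[0,1]$. Also $V_0=-(y^3+3y)/4$. Taylor's formula gives

$$T=y-\tfrac g4(y^3+3y)+O(g^2),\qquad \phi'(T)=y+\tfrac34g(y^3-y)+O(g^2),$$

with polynomially bounded remainders. The integral in (A2) preserves polynomial bounds, so $A=1+\frac34g(y^2+1)+O(g^2)$. The first identity in (A2) bounds the derivative of this remainder. Finally, $c=1+\frac32g+O(g^2)$. ∎

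Put $\xi_{2n}=p_n$ and $\xi_{2n+1}=T^{-1}(r_n)$. Under $\mathbb P$ these are independent standard Gaussians. Define

$$a_j=\partial_{\xi_j},\qquad a_j^*=\xi_j-a_j,\qquad b_j=a_{j+1}-a_{j-1}.$$

The equations of motion give $L=\sum_{j\text{ odd}}[A(\xi_j)(b_j+b_j^*)a_j-\phi'(T(\xi_j))b_j]$. By (A2), multiplication by $\phi'(T(\xi_j))$ equals $a_j^*A(\xi_j)+A(\xi_j)a_j$. Hence

$$L=L[A],\qquad L[F]:=\sum_{j\text{ odd}}\big(b_j^*F(\xi_j)a_j-a_j^*F(\xi_j)b_j\big).$$

Writing $L_0=L[1]$, we obtain

$$L/c=L_0+\tfrac34gL[y^2-1]+g^2L[B].\tag{A3}$$

The last operator satisfies

$$\|L[B]f\|_\kappa\le Cn^C\|f\|_\kappa\qquad\text{for polynomials $f$ in $\xi$ of degree at most }n.\tag{A4}$$

To see this in $L^2(\mathbb P)$, note that $L[B]f$ consists of four sums of the form $\sum_ja^*_{j+d}B(\xi_j)a_{j+d'}f$, with $d,d'\in\{0,\pm1\}$. Apply the standard Gaussian inequality

$$\Big\|\sum_ja_j^*F_j\Big\|^2\le\sum_j\|F_j\|^2+\sum_{i,j}\|a_iF_j\|^2.$$

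Then use Lemma 2, together with $\sum_j\|a_jh\|^2\le n\|h\|^2$ and $\|\xi_jh\|\le2\sqrt{n+1}\|h\|$ for $h$ of degree at most $n$. Applying the resulting bound to $X_\kappa f$ and letting $N\to\infty$ gives (A4).

### A.3 Fourier representation

Identify the Wick polynomial $\sum_jf(j){:}\xi_{j_1}\cdots\xi_{j_n}{:}$, with symmetric coefficients, with the function $\sqrt{n!}\sum_jf(j)e^{-i\theta\cdot j}$. Poisson summation in (A1) gives

$$\mathcal F_\kappa=\bigoplus_{n\ge1}L^2_{\rm sym}(\Sigma_n),\qquad \Sigma_n=\Big\{\theta\in(\mathbb R/2\pi\mathbb Z)^n:\ \sum_i\theta_i\equiv\kappa/2\ \bmod\pi\Big\}.$$

All integrals over angles are normalized, and $\int_{[\Theta]}$ denotes the integral over pairs or triples with sum $\Theta$. The operator $L_0$ is multiplication by $-iE$, where

$$E(\theta_1,\dots,\theta_n)=2\sum_i\sin\theta_i.$$

We have $\xi_j^2-1=a_j^{*2}+2a_j^*a_j+a_j^2$. For odd $j$, also $[L_0,a_j^*]=b_j^*$ and $[L_0,a_j]=b_j$. Therefore

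$$\tfrac34L[y^2-1]=W^++W^-+\widetilde W^0+[L_0,S_1],$$

where, with sums over odd $j$,

$$W^+=-\sum a_j^{*3}b_j,\qquad W^-=\sum b_j^*a_j^3=-(W^+)^*,$$

$$\widetilde W^0=\tfrac32\sum(b_j^*a_j^*a_j^2-a_j^{*2}a_jb_j),\qquad S_1=\tfrac14\sum(a_j^{*3}a_j-a_j^*a_j^3).$$

Let $f$ have degree $n$. Denote by $\vartheta$ the untouched angles and by Sym the symmetrization. Then

$$W^+f=-in\sqrt{(n+1)(n+2)}\ \mathrm{Sym}\Big[E(\Theta)\,\frac12\sum_{\eta=0,\pi}f(\Theta+\eta,\vartheta)\Big],\qquad\Theta=\theta_1+\theta_2+\theta_3,\tag{A5}$$

$$\widetilde W^0f=-\frac{3i}8n(n-1)\,\mathrm{Sym}\sum_{\eta=0,\pi}e^{i\eta}\int_{[\theta_1+\theta_2+\eta]}(E_{12}+E_{12}')\,f(\theta_1',\theta_2',\vartheta).\tag{A6}$$

Here $E_{12}=E(\theta_1,\theta_2)$ and $E_{12}'=E(\theta_1',\theta_2')$.

Define $W^0$ by replacing $E_{12}+E_{12}'$ in (A6) with twice the term of smaller modulus. The difference between the two factors is $\pm(E_{12}-E_{12}')$. Thus $\widetilde W^0=W^0+[L_0,S_0]$, where $S_0$ has the form (A6) with a factor of modulus one in place of $E_{12}+E_{12}'$.

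With $W=W^++W^0+W^-$ and $S=S_0+S_1$, equation (A3) becomes

$$L/c=L_0+gW+g[L_0,S]+g^2L[B].\tag{A7}$$

The operators $W$, $S$ and $[L_0,S]$ have bounded kernels. They have norm at most $Cn^2$ on degree $n$, and they change the degree by at most two.

## Appendix B. The small denominators

### B.1 Integrals over pairs and triples

For $\lambda>0$, put $\ell=\log(2+1/\lambda)$ and

$$\Pi(K,\alpha)=\int_{[K]}\frac1{\lambda+i(E(\theta_1,\theta_2)-\alpha)},\qquad w_\alpha=\big|1+i(E-\alpha)/\lambda\big|.$$

**Lemma 3.** *Uniformly in $\Theta$, $\alpha$ and $\lambda$,*

$$\int\big(E(\Theta)^2+E(\theta)^2\big)\,\big|\Pi(\Theta-\theta,\alpha-E(\theta))\big|\,d\theta\le C\ell,\tag{B1}$$

$$\int_{[\Theta]}\big(E(\Theta)^2+E(\theta_3)^2\big)\,w_\alpha^{-5/4}\le C\lambda\ell\qquad\text{(triples)},\tag{B2}$$

$$\int_{[\Theta]}|E|\,w_\alpha^{-3/4}\le C\sqrt\lambda\qquad\text{(pairs)}.\tag{B3}$$

*Proof.* For a pair with sum $K$, we have $E=4\sin(K/2)\cos\varphi$ with $\varphi$ uniform. Hence

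$$|\Pi(K,\alpha)|=\big|(\lambda-i\alpha)^2+16\sin^2(K/2)\big|^{-1/2}.$$

In (B1), substitute $\theta=\Theta-2u$ and put

$$s=\sin u,\qquad s'=\sin(\Theta-2u),\qquad \varrho^2=s^2+s'^2,\qquad h(u)=2s'+4s-\alpha.$$

Then $|\Pi|=|\lambda+ih(u)|^{-1/2}|\lambda+ih(u+\pi)|^{-1/2}$ and $h(u)-h(u+\pi)=8s$. Also $|\sin\Theta|\le|s'|+2|s|$. It is therefore enough to bound

$$\int_0^{2\pi}\frac{\varrho^2\,du}{\sqrt{(\lambda+|h|)(\lambda+|s|)}}.$$

We will use

$$|h'|=4|\cos u-\cos(\Theta-2u)|\ge2|s^2-s'^2|,\qquad |h''|=4|s+2s'|.$$

*The region $|s|\le|s'|/2$.* Here $|h'|\ge\varrho^2\ge\varrho^4/2$. By Cauchy–Schwarz, the square of its contribution is at most

$$2\int_0^{2\pi}\frac{|h'|\,du}{\lambda+|h|}\int_0^{2\pi}\frac{du}{\lambda+|s|}\le C\ell^2.$$

We used that $h$ takes each value at most four times and has range of length at most $12$.

*The remaining region.* Here the integrand is at most $C\varrho^{3/2}(\lambda+|h|)^{-1/2}$. The forms $s^2-s'^2$ and $(s+2s')^2$ have no common nonzero root, so $|h'|+|h''|\ge\varrho^2/C$.

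For dyadic $\epsilon\le1$, the set $\{\epsilon<\varrho\le2\epsilon\}$ is thus covered by a bounded number of intervals, on each of which either $|h'|\ge\epsilon^2/C$ or $|h''|\ge\epsilon^2/C$. Within that set, $\{|h|\le x\}$ has measure at most

$$C\min\big(1,\ x/\epsilon^2+\sqrt x/\epsilon\big)\le C\sqrt x/\epsilon.$$

Summing over dyadic $x\ge\lambda$ gives a contribution $C\epsilon^{1/2}\ell$. Summing over $\epsilon$ proves (B1).

For (B2), replace $\lambda$ by $x\ge\lambda$ in (B1) and take the real part of $\Pi$. The set $\{|E-\alpha|\le x\}$ then has weighted measure at most $Cx\ell$. Sum over dyadic $x$.

For (B3), write $E=M\cos\varphi$ with $|M|\le4$. The same set now has measure at most $C\sqrt{x/|M|}$, and the dyadic sum gives $C\sqrt{\lambda|M|}$. ∎

### B.2 Operator bounds

Fix $\omega\in\mathbb R$ and $0<\lambda\le1$. On degree $n$, define the multiplication operators

$$\Lambda=\lambda_n:=\lambda\max(1,n/4)^4,\qquad G=\frac1{\lambda_n+i(E-\omega)},\qquad w=\frac1{\lambda_n|G|}\ge1.$$

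The numbers $\lambda_n$ and $\lambda_{n\pm2}$ are comparable. Lemma 3 applies with $\lambda_n$ in place of $\lambda$ and the same $\ell$.

**Lemma 4.** *On degree $n$,*

$$\|w^{-5/8}W^+\|+\|W^-w^{-5/8}\|\le Cn^2\sqrt{\lambda_n\ell},\tag{B4}$$

$$\|w^{-3/8}W^0w^{-3/8}\|\le Cn^2\sqrt{\lambda_n},\tag{B5}$$

$$\|w^{-3/8}W^-GW^+w^{-3/8}\|\le Cn^4\ell.\tag{B6}$$

*Proof.* Symmetrization is an orthogonal projection commuting with $w$ and $G$. Freezing the untouched angles only shifts $\alpha$ in Lemma 3. So (A5) and (B2) give the first bound in (B4), and the second is its adjoint. The factor in the kernel of $W^0$ has modulus at most $2|E_{12}|^{1/2}|E_{12}'|^{1/2}$. Cauchy–Schwarz and (B3) then give (B5).

For (B6), let $f,f'$ have degree $n$ and put $F=w^{-3/8}f$, $F'=w^{-3/8}f'$. For a triple $I\subset\{1,\dots,n+2\}$, let $\Theta_I$ be the sum of its angles. By (A5), it suffices to bound

$$\int_{\Sigma_{n+2}}E(\Theta_I)E(\Theta_J)\;G\;\overline{F'(\Theta_I+\eta',\theta_{I^c})}\;F(\Theta_J+\eta,\theta_{J^c})\tag{B7}$$

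by $C\ell\|f\|\|f'\|$, for any two triples $I,J$ and any $\eta,\eta'\in\{0,\pi\}$.

Freeze the angles outside $I\cup J$ and the sum $K$ of those inside. We prove the bound in the remaining variables; Cauchy–Schwarz in the frozen ones then completes it. There are four cases.

*(i) $I=J$.* The functions $F,F'$ are constant. The integral of $E(K)^2G$ is at most $C\ell$ in modulus, by (B1).

*(ii) $I=\{1,2,3\}$, $J=\{1,2,4\}$.* Now $F$ depends only on $\theta_3$, and $F'$ only on $\theta_4$. Integrating the shared pair leaves the kernel

$$E(K-\theta_3)\,E(K-\theta_4)\,\Pi\big(K-\theta_3-\theta_4,\ \alpha-E(\theta_3)-E(\theta_4)\big).$$

Apply Cauchy–Schwarz with respect to the measure $|\Pi|\,d\theta_3d\theta_4$, keeping $E(K-\theta_3)$ with $F$. By (B1), integrating in $\theta_4$ bounds the first factor by $(C\ell)^{1/2}\|F\|$. The second factor is symmetric.

*(iii) $I=\{1,2,3\}$, $J=\{3,4,5\}$.* Now $F$ depends on $(\theta_1,\theta_2)$, and $F'$ on $(\theta_4,\theta_5)$. Let $w_1,w_2$ be the weights in $F,F'$, and let $w$ be the weight in $G$. Comparing $w$ with $\sqrt{w_1w_2}$ gives

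$$(w_1w_2)^{-3/8}w^{-1}\le w^{-7/4}+(w_1w_2)^{-7/8}.$$

For the first term, use Cauchy–Schwarz, keeping $E(\Theta_J)$ with $f$ and $E(\Theta_I)$ with $f'$. Integration over the corresponding triples, with (B2), gives $C\lambda_n\ell\|f\|\|f'\|$.

For the second term, the integral factorizes. Apply (B2) to the triple $(\theta_1,\theta_2,\Theta_J+\eta)$, whose sum $K+\eta$ is fixed. This gives

$$\int|E(\Theta_J)|\,w_1^{-7/8}|f|\,d\theta_1d\theta_2\le C\sqrt{\lambda_n\ell}\,\|f\|,$$

and the same holds for $f'$. Since $|G|=1/(\lambda_{n+2}w)$, both terms have the required size.

*(iv) $I\cap J=\emptyset$.* Freeze $\Theta_I$ as well. Then $F$ is a function of the triple $I$, and $F'$ of the triple $J$. Writing $G$ as a time integral turns (B7) into

$$\int_0^\infty e^{-\lambda_{n+2}t+i\alpha t}\,Y(t)Y'(t)\,dt,\qquad Y(t)=E(\Theta_I)\int_{[\Theta_I]}e^{-itE}F,$$

with $Y'$ defined likewise from $\overline{F'}$. The quadratic form $\int_{\mathbb R}e^{-\lambda_{n+2}|t|}|Y|^2dt$ has kernel

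$$E(\Theta_I)^2\,\frac{2\lambda_{n+2}}{\lambda_{n+2}^2+(E(\theta)-E(\tilde\theta))^2}.$$

Schur's test and (B2) bound it by $C\ell\|F\|^2$. Cauchy–Schwarz in $t$ finishes the proof. ∎

## Appendix C. Proofs of the main results

### C.1 Approximate eigenfunctions

Put $\delta=g\sqrt{\ell/\lambda}$, so that $g\le\delta$ and $g^2\le\lambda\delta^2$.

**Lemma 5.** *There is an absolute $\delta_0\in(0,1]$ with the following property. Let $f\in\mathcal F_\kappa$ have degree $1$ or $2$, with $\|f\|_\kappa\le1$ and $L_0f=-i\omega f$. If $\delta\le\delta_0$, then $\|gGWf\|_\kappa\le C\delta$, and there is a local polynomial $u$ such that*

$$\|u-f-gGWf\|_\kappa+\lambda^{-1}\|(\lambda-i\omega-L/c)u-\lambda f\|_\kappa\le C(g+\delta^2).\tag{C1}$$

*Proof.* Let $\mathcal X^b$ be the space with norm $\|w^b\cdot\|_\kappa$, and put $K^\bullet=gGW^\bullet$. Since $n^4\le C\lambda_n/\lambda$, Lemma 4 gives the following bounds, uniformly in the degree.

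| Operator | From | To | Norm at most |
|---|---|---|---|
| $K^+$ | $\mathcal X^{3/8}$ | $\mathcal X^{3/8}$ | $C\delta$ |
| $K^0$ | $\mathcal X^{3/8}$ | $\mathcal X^{5/8}$ | $C\delta$ |
| $K^-$ | $\mathcal X^{5/8}$ | $\mathcal X^{5/8}$ | $C\delta$ |
| $K^-K^+$ | $\mathcal X^{3/8}$ | $\mathcal X^{5/8}$ | $C\delta^2$ |

Expand $v_j=(gGW)^jf$ into $3^j$ products, and treat each adjacent pair $K^-K^+$ as one factor. Every remaining $K^-$ then acts on an element of $\mathcal X^{5/8}$. This includes $f$ itself, because $w=1$ on its support. Hence

$$\|v_j\|_\kappa\le(C\delta)^j,\qquad \deg v_j\le2j+2.$$

Choose $\delta_0$ so that $C\delta_0\le1/2$. Any fixed power of the degree is then summable against these bounds.

Let $v=\sum_{j=0}^Mv_j$ and $Z=\lambda-i\omega-L_0$. Since $G^{-1}=Z+\Lambda-\lambda$,

$$(Z-gW)v=\lambda f-(\Lambda-\lambda)v-gWv_M.$$

The operator $\Lambda-\lambda$ vanishes in degrees at most four, hence on $v_0$ and $v_1$. So the second term on the right is $O(\lambda\delta^2)$. The third is also $O(\lambda\delta^2)$ if $M$ is large. Both bounds persist after applying $S$.

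Put $u=(1-gS)v$. By (A7),

$$(\lambda-i\omega-L/c)u=(1-gS)(Z-gW)v+g^2\big\{(W+[L_0,S])S-SW\big\}v-g^2L[B]u.$$

By (A4), the right side equals $\lambda f+O(\lambda g+\lambda\delta^2+g^2)$. Also $u=f+v_1+O(g+\delta^2)$. This proves (C1) for $u$.

Finally, local polynomials are dense in each degree, and $L$ is bounded on vectors of bounded degree. We may therefore replace $u$ by a local polynomial. ∎

Suppose now that $\kappa_k\to\kappa\in[0,\pi]$, and put

$$f_\pm=\tfrac12\big(e^{\pm i\kappa/2}\xi_1\pm\xi_0\big)\in\mathcal F_{\pm\kappa}.$$

The set $\Sigma_1$ has two points. The function $f_\pm$ has modulus one at a point where $E=\omega$, and it vanishes at the other. Thus Lemma 5 applies; let $u_\pm$ be the resulting polynomials. By (3) and Lemmas 1 and 2,

$$\limsup_N\Big\|z_k-\sum_\pm X_{\pm\kappa_k}f_\pm\Big\|_\mu\le Cg.$$

The operator $\mathcal R=\lambda(\lambda-i\omega_k-L/c)^{-1}$ is a contraction of $L^2(\mu)$. Consequently, (C1) and Lemma 1 give

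$$\limsup_N\Big\|(\mathcal R-1)z_k-\sum_\pm X_{\pm\kappa_k}(u_\pm-f_\pm)\Big\|_\mu\le C(g+\delta^2).\tag{C2}$$

Let $\sigma$ be the spectral measure of $z_k$ for the self-adjoint operator $\omega_k-iL/c$. Then

$$D_k(t)=\int(2-2\cos ctx)\,\sigma(dx),\qquad \|(\mathcal R-1)z_k\|_\mu^2=\int\frac{x^2}{\lambda^2+x^2}\,\sigma(dx).\tag{C3}$$

### C.2 Short times: proof of Proposition 3

Put $\psi(r)=\phi'(r)-c^2r=g(r^3-m_4r/m_2)$. The equations of motion give

$$(L+i\Omega_k)z_k=-\frac{i\omega_k}{\sqrt N}\sum_n\psi(r_n)\cos\kappa_k(n+\tfrac12).$$

The cosines sum to zero, and their squares sum to $N/2$. By exchangeability, the squared norm of the right side is

$$\tfrac12\omega_k^2\big[\langle\psi(r_0)^2\rangle-\langle\psi(r_0)\psi(r_1)\rangle\big].$$

This tends to $d$, which is positive because $\psi\not\equiv0$. By Lemma 1, $\|(L+i\Omega_k)^2z_k\|_\mu$ is bounded in $N$. Inserting $y^2-y^4/12\le2-2\cos y\le y^2$ in (C3) proves (8).

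The bracket above does not depend on $k$, so we also obtain

$$\limsup_N\max_kD_k(t)\le30g^2t^2.\tag{C4}$$

### C.3 The upper bounds: proof of Theorem 1

For $t\le1$, (5) follows from (C4). If $g^2t\log(2+t)$ exceeds a fixed constant, both (5) and (6) follow from invariance of $\mu$.

In the remaining case take $\lambda=1/(ct)$. Then $g\le1$, $1\le c\le2$, and

$$\delta^2\le Cg^2t\log(2+t)\le\delta_0^2.$$

Choose a maximizing $k$ for each $N$. Pass to a subsequence that realizes the upper limit and along which $\kappa_k$ converges. Since $2-2\cos y\le5y^2/(1+y^2)$, equations (C1)–(C3) and Lemma 1 give

$$\limsup_ND_k(t)\le5\limsup_N\|(\mathcal R-1)z_k\|_\mu^2\le C\delta^2.$$

This proves (5).

For (6), first let $\nu(\kappa)=\sum_m\nu_me^{im\kappa}$ be an even real trigonometric polynomial, normalized by $\sum\nu_m^2=1$. Up to a constant and a bounded number of terms at the ends,

$$\mathcal E_\nu=\tfrac12\sum_{n,m}\nu_m\big(p_np_{n+m}+c^2r_nr_{n+m}\big).$$

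Consider the local function

$$f=\tfrac12\sum_m\nu_m\big(\xi_0\xi_{2m}+\xi_1\xi_{2m+1}\big)-\nu_0\in\mathcal F_0.$$

Its Fourier representative is $\sqrt2\,\nu(2\theta_1)$ on $\theta_1+\theta_2=0$, and zero on $\theta_1+\theta_2=\pi$. Thus $\|f\|_0=1$ and $L_0f=0$.

By Lemma 2, replacing $\xi_{2n+1}$ with $cr_n$ changes $f$ by at most $Cg$ in $\mathcal F_0$. The constant does not depend on $\nu$, since terms with different $|m|$ are orthogonal. The preceding argument, now with $\omega=0$, gives

$$\limsup_NN^{-1}\langle|\mathcal E_\nu(t)-\mathcal E_\nu(0)|^2\rangle\le C\delta^2\int_0^\pi\nu^2.\tag{C5}$$

It remains to compare with the variance. The Hessian of $H$ in $(r,p)$ is at least the identity on the hyperplane $\sum r_n=0$. The Brascamp–Lieb inequality [18] therefore gives $\operatorname{Var}F\le\langle|\nabla F|^2\rangle$. The momenta are Gaussian and independent of the springs. For every $\nu$, these two facts yield

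$$\tfrac12\sum_k\nu(\kappa_k)^2\le\operatorname{Var}\mathcal E_\nu\le(1+c^4)\sum_k\nu(\kappa_k)^2.$$

The upper bound extends (C5) to continuous profiles by uniform approximation. The lower bound then gives (6). ∎

### C.4 The asymptotic law: proof of Theorem 2

On degree one, $W=W^+$. By (A5), $|W^+f_\pm|^2=\frac32\omega^2$ on $\Sigma_3$. The map $\theta_i\mapsto\pi-\theta_i$ preserves $E$ and exchanges the two signs of $\kappa$. Hence

$$\sum_\pm\|gGWf_\pm\|_{\pm\kappa}^2=\frac{3g^2\omega^2}{\lambda}\operatorname{Re}\int_0^\infty e^{-\lambda s}\int_{\Sigma_3}e^{-is(E-\omega)}\,ds.\tag{C6}$$

The set $\Sigma_3$ consists of two tori, with $\Theta=\kappa/2$ and $\Theta=\kappa/2+\pi$, each of mass $1/2$. At a critical point of $E$, the three cosines $\cos\theta_i$ coincide. The Hessian determinant in $(\theta_1,\theta_2)$ is $\sum_{i<j}E(\theta_i)E(\theta_j)$. There are two kinds of critical points.

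- Points $(\theta,\theta,\theta)$ with $3\theta=\Theta$. The determinant is $3E(\theta)^2>0$, so these are nondegenerate extrema.
- The three permutations of $(\Theta,\Theta,-\Theta)$. The determinant is $-\omega^2$, so these are saddles. Their critical value is $\omega$ on the first torus and $-\omega$ on the second.

By stationary phase, the inner integral in (C6) is a sum of terms $b_p\,s^{-1}e^{-is(E_p-\omega)}$ over the critical points $p$, plus $O(s^{-2})$. For an extremum $b_p$ is purely imaginary, and for a saddle $b_p=1/(4\pi\omega)$.

Terms with $E_p\ne\omega$ have bounded Laplace transforms over $s\ge1$. Extrema with $E_p=\omega$ contribute nothing to the real part. Only the three saddles of the first torus produce a logarithm, and so

$$\sum_\pm\|gGWf_\pm\|_{\pm\kappa}^2=\frac{9\omega}{4\pi}\frac{g^2}{\lambda}\Big(\log\frac1\lambda+O_\kappa(1)\Big).\tag{C7}$$

Take any sequence with $t\to\infty$ and $g^2t\log t\to0$. Put $\bar t=ct$ and $\lambda=a/\bar t$, with $a>0$ fixed. Then $\delta\to0$ and $g/\delta\to0$. The errors $O(g+\delta^2)$ in (C1) and (C2) are therefore negligible compared with the square root of (C7), which has order $\delta$. The second part of Lemma 1 gives

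$$\limsup_N\left|\frac{\|(\mathcal R-1)z_k\|_\mu^2}{g^2\bar t\log\bar t}-\frac{9\omega}{4\pi a}\right|\longrightarrow0.\tag{C8}$$

Suppose (7) fails along this sequence. By a diagonal choice, we can select values of $N$ along which it fails while the ratio in (C8) converges for every rational $a>0$.

Let $\rho$ be the image of the measure $\bar t\,x^2\sigma(dx)/(g^2\log\bar t)$ under $x\mapsto y=\bar t|x|$. By (C3) and (C8),

$$\int_0^\infty\frac{\rho(dy)}{a^2+y^2}\longrightarrow\frac{9\omega}{4\pi a}=\frac{9\omega}{2\pi^2}\int_0^\infty\frac{dy}{a^2+y^2}.$$

By uniqueness of Stieltjes transforms, the finite measures $\rho(dy)/(1+y^2)$ converge vaguely to $\frac{9\omega}{2\pi^2}\,dy/(1+y^2)$. Taking $a=1$ shows that their masses converge too, so the convergence is weak.

The function $(1+y^2)(2-2\cos y)/y^2$ is bounded and continuous. Therefore

$$\frac{D_k(t)}{g^2\bar t\log\bar t}=\int_0^\infty\frac{2-2\cos y}{y^2}\,\rho(dy)\longrightarrow\frac{9\omega}{2\pi^2}\cdot\pi=\frac{9\omega}{2\pi}.$$

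Since $c\to1$, this contradicts the assumed failure of (7). ∎
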